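\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,a4}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\bE}{\mathbf E}
\renewcommand{\P}{\mathbb P}
\renewcommand{\d}{{\rm d}}
\newcommand{\e}{{\rm e}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\cov}{Cov}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Critical point and moments of GMC in the Wiener space]{Gaussian multiplicative chaos in the Wiener space: critical point, moments and Kahane's formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}{\small {\bf Abstract:}
Consider the Gaussian multiplicative chaos $\mu_\gamma$ on Brownian paths in $d\geq 3$, built from space-time white noise and a mollifier $\phi$. Its critical parameter $\gamma_c$, and the order $p^*(\gamma)$ beyond which its total mass has no moments, are defined only implicitly. We express both through the explicit number
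$$
\gamma_*^2=\frac{d}{2\sup_{\sigma>0}\sigma\|g_{\sigma/2}\star\phi\|_2^2},
$$
where $g$ is the heat kernel. For every $d\geq3$, every $\phi$ and every $\gamma<\gamma_c$, both $\gamma_c^2$ and $\gamma^2p^*(\gamma)$ lie in $[\kappa_d\gamma_*^2,\gamma_*^2]$. Here $\kappa_d=\max\{c,1-C/\sqrt d\}$ with universal constants $c,C>0$. Hence the critical point and the moment exponent are determined up to a universal factor in all dimensions, and exactly as $d\to\infty$. In that limit they obey Kahane's formulas $\gamma_c=\sqrt2\,\gamma_{L^2}$ and $p^*(\gamma)=\gamma_c^2/\gamma^2$, uniformly in the mollifier. The proof has two parts. We show that the Gaussian variational bound of the replica method is valid for every positive real number of replicas, in every dimension and with no convexity assumption. We then match it by means of a nonlinear Hardy inequality for Besov norms of measures.}
\end{quote}

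\section{Introduction}

This article is about the location of the phase transition of the random measures
\begin{equation}\label{def-mu}
\mu_{\gamma,T}(\d\omega)=\exp\Big(\gamma H_T(\omega)-\frac{\gamma^2}{2}\bE[H_T(\omega)^2]\Big)\P_0(\d\omega).
\end{equation}
Here $\P_0$ is the law of Brownian motion in $\R^d$, $d\geq3$, and $H_T(\omega)$ is the integral along $\omega$ of a space-time white noise that has been smoothed in space by a mollifier $\phi$. The total mass of \eqref{def-mu} is the partition function of the continuous directed polymer, and it has the law of the solution of the mollified stochastic heat equation at a point.

Mukherjee, Shamov and Zeitouni \cite{MSZ} proved that there is $\gamma_c\in(0,\infty)$ below which the total mass has a positive limit and above which it tends to zero. For $\gamma<\gamma_c$, Bazaes, Lammers and Mukherjee \cite{BLM} constructed $\mu_\gamma=\lim_T\mu_{\gamma,T}$, the {\it Gaussian multiplicative chaos (GMC) in the Wiener space}, and showed that its total mass belongs to $L^p$ for some $p>1$. They point out that these statements are qualitative, while the corresponding thresholds in Kahane's theory are known exactly. Three questions remain:
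\begin{itemize}
\item What is $\gamma_c$, as a function of $d$ and $\phi$?
\item How far does weak disorder extend beyond the threshold $\gamma_{L^2}$ of the second moment method?
\item For a given $\gamma<\gamma_c$, what is the supremum $p^*(\gamma)$ of the orders of the finite moments of the total mass?
\end{itemize}

We answer them up to a universal factor in every dimension, and with relative error $O(d^{-1/2})$ in high dimension. Let $g_\sigma$ be the centered Gaussian density on $\R^d$ with covariance $\sigma I$, and set
\begin{equation}\label{def-star}
v(\sigma)=\|g_{\sigma/2}\star\phi\|_2^2,\qquad \gamma_*^2=\inf_{\sigma>0}\frac{d}{2\sigma v(\sigma)}.
\end{equation}
Theorems \ref{thm-critical} and \ref{thm-moments} show that the inequalities
\begin{equation}\label{intro-bounds}
\gamma_c\leq\gamma_*,\qquad p^*(\gamma)\leq\gamma_*^2/\gamma^2\quad(\gamma<\gamma_c)
\end{equation}
always hold, and that they become equalities as $d\to\infty$. The error is uniform over all mollifiers and over the whole weak disorder phase. Both theorems follow from Theorem \ref{thm-growth}, which identifies in the same way the exponential growth rate of every real moment of order $p>1$, at every $\gamma>0$.

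For comparison, recall the situation for a log-correlated field on $\R^n$ \cite{K85,RV}. There $\gamma_c^2=2n$, and
\begin{equation}\label{kahane}
\gamma_c=\sqrt2\,\gamma_{L^2},\qquad p^*(\gamma)=\gamma_c^2/\gamma^2 .
\end{equation}
The value of $\gamma_c$ comes from equating the energy $\gamma^2/2$ with the entropy $n$, both per unit of logarithmic scale. In the Wiener space there is no scale invariance, and paths carry infinite entropy per unit of time. Formula \eqref{def-star} supplies the missing balance: at resolution $\sigma$ the energy per unit of time is $\gamma^2v(\sigma)/2$, the effective entropy is $d/(4\sigma)$, and weak disorder ends once the former exceeds the latter at some resolution. In particular, both identities in \eqref{kahane} are recovered as $d\to\infty$.

\subsection{The model and notation.}
Let $\Omega=C([0,\infty);\R^d)$ carry the Wiener measure $\P_0$, with expectation $\E_0$. Let $\dot B$ be a white noise on $\R_+\times\R^d$, with expectation $\bE$. A {\it mollifier} is a smooth, non-negative, radial function $\phi$ with compact support and integral one. Put
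$$
H_T(\omega)=\int_0^T\int_{\R^d}\phi(\omega_t-y)\dot B(t,y)\,\d y\,\d t,\qquad V=\phi\star\phi .
$$
Then $\bE[H_T(\omega)H_T(\omega')]=\int_0^TV(\omega_t-\omega'_t)\d t$. The function $V$ is the Fourier transform of a finite, non-negative, rotation invariant measure $\nu$, and
\begin{equation}\label{def-v}
v(\sigma)=\int V g_\sigma\,\d x=\int\e^{-\sigma|k|^2/2}\nu(\d k).
\end{equation}
Thus $v$ is decreasing. For $d\geq3$, $\sigma v(\sigma)$ vanishes at $0$ and at $\infty$, so the infimum in \eqref{def-star} is positive and is attained at some $\sigma_*$.

We write $Z_T=\mu_{\gamma,T}(\Omega)$, which is a martingale of mean one. The supremum of the $\gamma$ for which it is uniformly integrable is $\gamma_c$, and the supremum of those for which it is bounded in $L^2$ is $\gamma_{L^2}$. For every $\gamma<\gamma_c$, $Z_T$ converges in $L^1$ to $\mu_\gamma(\Omega)$ \cite{BLM}. Therefore
$$
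p^*(\gamma):=\sup\big\{p\geq1:\bE[\mu_\gamma(\Omega)^p]<\infty\big\}=\sup\big\{p\geq1:\textstyle\sup_T\bE[Z_T^p]<\infty\big\}.
$$
The letters $c,C,C_0,C_1$ denote universal constants. The letter $K$ denotes finite constants that may depend on $d,\phi,\gamma,p$ and on auxiliary parameters, but not on time.

\section{Main results.}

\subsection{The critical point.}

\begin{theorem}[Critical point]\label{thm-critical}
There are universal constants $c,C>0$ such that the following hold for every $d\geq3$ and every mollifier, with $\kappa_d=\max\{c,1-C/\sqrt d\}$.
\begin{itemize}
\item (\underline{Location}) $\ \kappa_d\gamma_*^2\leq\gamma_c^2\leq\gamma_*^2$.
\smallskip
\item (\underline{Distance to the $L^2$ threshold}) $\ \big|\gamma_c^2/\gamma_{L^2}^2-2\big|\leq C/\sqrt d$.
\end{itemize}
\end{theorem}

\subsection{The moment exponent.}

\begin{theorem}[Moments in weak disorder]\label{thm-moments}
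With the same $\kappa_d$, for every $d\geq3$, every mollifier and every $\gamma\in(0,\gamma_c)$,
$$
\kappa_d\,\frac{\gamma_*^2}{\gamma^2}\leq p^*(\gamma)\leq\frac{\gamma_*^2}{\gamma^2}.
$$
In particular, $\kappa_d\leq\gamma^2p^*(\gamma)/\gamma_c^2\leq\kappa_d^{-1}$.
\end{theorem}

\begin{remark}
The upper bounds contain no unspecified constant. Our value of $C$ is large, so in low dimensions the lower bounds only give the correct order of magnitude, uniformly in $\phi$ and $\gamma$. We do not determine the exact value of $\gamma_c$ for a fixed $d$.
\end{remark}

\subsection{Growth of moments at every $\gamma$.}
For $\lambda>0$ define
\begin{equation}\label{def-Lambda}
\Lambda(\lambda)=\sup_{\sigma>0}\Big(\frac{\lambda v(\sigma)}2-\frac{d}{4\sigma}\Big).
\end{equation}
This function is finite, non-negative and non-decreasing. It vanishes precisely when $\lambda\leq\gamma_*^2$.

\begin{theorem}[Growth of moments]\label{thm-growth}
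Let $\phi$ be a mollifier and $\gamma>0$.
\begin{itemize}
\item (\underline{Lower bound}) For every $d\geq1$, every real $p>0$ with $p\ne1$, and every $T>0$,
\begin{equation}\label{lower}
\frac1{p-1}\log\bE[Z_T^p]\geq T\,\Lambda(p\gamma^2).
\end{equation}
\item (\underline{Upper bound}) For every $d\geq64$, every real $p>1$ and every $T>0$,
\begin{equation}\label{upper}
\frac1{p-1}\log\bE[Z_T^p]\leq T\,\Lambda\big((1+\eps)p\gamma^2\big)+K,\qquad \eps=\frac{C}{\max\{\sqrt d,\ d\min(p-1,1)\}} .
\end{equation}
\end{itemize}
\end{theorem}

For $p<1$, \eqref{lower} bounds fractional moments from above. This gives exponential decay beyond $\gamma_*$, at a rate of the same form as in the supercritical log-correlated case.

\begin{cor}\label{cor-free}
If $d\geq3$ and $\gamma>\gamma_*$, then $\bE[\log Z_T]\leq-\frac12 Tv(\sigma_*)(\gamma-\gamma_*)^2$ for all $T>0$.
\end{cor}

\subsection{Outline of the proofs and relation to earlier work.}
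For integer $p$, $\bE[Z_T^p]$ is governed by a system of $p$ attracting bosons. At the level of growth rates, \eqref{lower} is then the Rayleigh--Ritz bound with a Gaussian trial function, and bounds in the opposite direction follow from the Hall--Post inequalities \cite{RF}. But $\gamma_c$ is decided by real $p$ near $1$, where there is no such Hamiltonian. We work instead with $p$-homogeneous functionals of the endpoint measure $u_t(\d y)=\mu_{\gamma,t}(\omega_t\in\d y)$.

\medskip\noindent{\it Step 1 (A random test function):} We test $u_t$ against $g_s(x-\cdot)\e^{\Gamma}$, where $\Gamma$ is an independent Gaussian field, and integrate the $p$-th power over $x$. The growth rate of this quantity can be written with only three replicas, for any real $p$ (Lemma \ref{lemma-three}). For integer $p$ the formula is the classical local energy of a pair-product (Jastrow) wave function, as in \cite{CM}. Completing two squares removes the third replica. We then choose the covariance of $\Gamma$ to solve a Poisson equation for an Ornstein--Uhlenbeck operator, which replaces $V$ by its Gaussian average $v(\sigma)$. This choice is legitimate because the Ornstein--Uhlenbeck semigroup preserves positive definiteness.

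\medskip\noindent{\it Step 2 (A Hardy inequality):} For \eqref{upper} we use the Besov-type functional $\int_0^\infty s^b\|g_s\star u_t\|_p^p\,\d s$ with $b=d(p-1)/4$. The heat flow makes it decrease and the noise makes it increase. Proposition \ref{prop-hardy} compares the two effects, for an arbitrary measure in place of $u_t$. The key point is that integration by parts in the position and in the scale $s$ forces two replicas to be at distance close to $\sqrt{ds}$. These identities resemble those of Ghirlanda and Guerra \cite{GG}, but are exact.

\medskip\noindent{\it Step 3 (Return to the total mass):} The dissipation of the Besov functional controls the quadratic variation of $Z_t$. When $\Lambda$ vanishes we obtain bounded moments, and not only a zero growth rate. This is what places $\gamma$ in the weak disorder phase.

\begin{remark}
The model goes back to Rovira and Tindel \cite{RT}, and the bounds $0<\gamma_{L^2}\leq\gamma_c<\infty$ are in \cite{MSZ}. For small $\gamma$, hypercontractivity, used as in L\^e \cite{Le}, gives $p^*(\gamma)\geq1+\gamma_{L^2}^2/\gamma^2$. By our results this misses the truth by a factor close to $2$ when $d$ is large and $\gamma\ll\gamma_c$.

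For lattice polymers, the critical point is bounded from above through the entropy of one step of the walk \cite{Comets}, which has no counterpart for Brownian paths. Lower bounds beyond the second moment method are due to Evans and Derrida \cite{ED} and Birkner \cite{Bi}; see \cite{BS,BT} for the strict separation from the $L^2$ threshold. Junk and Lacoin \cite{JL1,JL2,JL3} proved that on the lattice the transition is sharp, and that $p^*$ decreases continuously to $1+2/d$ at the critical point. Those results describe the transition without locating it.
\end{remark}

\begin{remark}
The Gaussian variational method with a non-integer number of replicas is due to M\'ezard and Parisi \cite{MP}, who argued that it is exact for $d=\infty$. When $V$ is a convex function of $|x|^2$, Guerra's interpolation \cite{Gu} yields bounds in the direction of \eqref{lower}, with the value of $V$ at $|x|^2=d\sigma$ in place of the larger quantity $v(\sigma)$. This corresponds to taking $\Gamma=0$ in Step 1.

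The closest rigorous work that we know is by Ben Arous and Kivimae \cite{BK}. They compute the free energy of a discretized, confined polymer when $d\to\infty$ {\it before} the length, and they find a criterion for replica symmetry of the same form as $\Lambda(\gamma^2)=0$. That order of limits gives no information on uniform integrability as $T\to\infty$ in a fixed dimension, which is the subject here.
\end{remark}

\noindent{\bf Organization of the article:} Section \ref{sec-lower} proves \eqref{lower} and Section \ref{sec-upper} proves \eqref{upper}. Theorems \ref{thm-critical} and \ref{thm-moments} and Corollary \ref{cor-free} are deduced in Section \ref{sec-end}.

\section{Proof of Theorem \ref{thm-growth}: the lower bound.}\label{sec-lower}

\subsection{Evolution of the endpoint measure.}
The measure $u_t(\d y)=\mu_{\gamma,t}(\omega_t\in\d y)$ has total mass $Z_t$, and $u_0=\delta_0$. Let $f$ be bounded with two bounded continuous derivatives. It\^o's product rule and the stochastic Fubini theorem show that $u_t(f)-\frac12\int_0^tu_r(\Delta f)\d r$ is a continuous martingale with quadratic variation
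\begin{equation}\label{qv}
\gamma^2\int_0^t\iint f(y)f(y')V(y-y')\,u_r(\d y)u_r(\d y')\,\d r .
\end{equation}

Let $R$ be an even, positive definite function with bounded derivatives of all orders; $R=0$ is allowed. Let $\Gamma$ be a centered stationary Gaussian field on $\R^d$ with covariance $R$, independent of $\dot B$, and let $\bE$ include the average over $\Gamma$. We take a smooth version of $\Gamma$; almost surely, it and its derivatives grow at most linearly. For $p,s>0$ set
$$
\Phi(y)=\Gamma(y)+\log g_s(x-y),\qquad Y=Y_t(x)=\int\e^{\Phi(y)}u_t(\d y),\qquad n(t)=\bE\int_{\R^d} Y^p\,\d x .
$$
We write $\langle\cdot\rangle$ for the expectation over independent points $y_1,y_2,\dots$ with law $Y^{-1}\e^{\Phi}u_t$, and we put $\eta=y_1-y_2$. Derivatives of $\Phi$ are taken in $y$.

\begin{lemma}\label{lemma-ito}
Let $X(y)=1+|x-y|/\sqrt s+|\nabla\Gamma(y)|+|\Delta\Gamma(y)|$. For $k\geq0$ and $T<\infty$ there is a constant $K_T$, independent of $s$ and $x$, such that
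\begin{equation}\label{apriori}
\bE\big[Y^p\langle X(y_1)^k\rangle\big]\leq K_T\,g_{2s+t}(x)^p,\qquad t\leq T.
\end{equation}
Moreover, $n$ is locally absolutely continuous, and
\begin{equation}\label{ito}
n'(t)=\frac p2\,\bE\int Y^p\Big\langle\Delta\Phi(y_1)+|\nabla\Phi(y_1)|^2+(p-1)\gamma^2V(\eta)\Big\rangle\d x .
\end{equation}
\end{lemma}

\begin{proof}
Put $k'=k\max(1,1/p)$. Since $X\geq1$, Jensen's inequality gives $Y^p\langle X^k\rangle\leq(Y\langle X^{k'}\rangle)^p$. Now
$$
Y\langle X^{k'}\rangle=\E_0\Big[g_s(x-\omega_t)\,\e^{\Gamma(\omega_t)}X(\omega_t)^{k'}\,\e^{\gamma H_t(\omega)-\gamma^2tV(0)/2}\Big],
$$
and $(1+|z|/\sqrt s)^{k'}g_s(z)\leq Kg_{2s}(z)$. By Minkowski's inequality and the stationarity of $\Gamma$, the $L^{\max(p,1)}$ norm of this variable is at most $K_T\E_0[g_{2s}(x-\omega_t)]=K_Tg_{2s+t}(x)$. This proves \eqref{apriori}.

Fix $\Gamma$ and $x$, and apply It\^o's formula to $Y^p$, using \eqref{qv} with $f=\e^\Phi$. The drift is the integrand in \eqref{ito}. The local martingale has quadratic variation at most $p^2\gamma^2V(0)\int_0^tY^{2p}\d r$, which is integrable by \eqref{apriori} with $2p$ in place of $p$. So it has mean zero. By \eqref{apriori} and Fubini's theorem we may integrate over $x$.
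\end{proof}

\subsection{A formula with three replicas.}
Define
$$
Q(z)=R(z)-\frac{|z|^2}{2ps},\qquad F_{ij}=\nabla Q(y_i-y_j)=-F_{ji}.
$$
For fixed $t$ we abbreviate $[h]=n(t)^{-1}\,\bE\int Y^p\langle h\rangle\d x$. This is the expectation under a probability measure.

\begin{lemma}\label{lemma-three}
For almost every $t$,
\begin{equation}\label{three}
(\log n)'(t)=\frac{p(p-1)}2\Big[\gamma^2V(\eta)+\Delta Q(\eta)+|F_{12}|^2+(p-2)F_{12}\cdot F_{13}\Big].
\end{equation}
\end{lemma}

\begin{proof}
If $h$ involves $y_1,\dots,y_m$, then $Y^p\langle h\rangle=Y^{p-m}\int h\prod_{j\leq m}\e^{\Phi(y_j)}u_t(\d y_j)$. We integrate this expression by parts in $\Gamma$ and in $x$, conditionally on $u_t$. All the terms below are integrable by \eqref{apriori}. The Gaussian integration by parts is a differentiation along Cameron--Martin shifts of $\Gamma$ by derivatives of $R$. These are bounded functions, so they change $Y$ by a bounded factor, which justifies the differentiation.

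\medskip\noindent{\bf Step 1:} Let $h$ be one of the vectors $\nabla\Phi(y_1)$ (with $m=1$) or $F_{12}$ (with $m=2$). We have $\cov(\nabla\Gamma(y_1),\Gamma(y))=\nabla R(y_1-y)$ and $\nabla R(0)=0$. Hence
\begin{equation}\label{ibp-gamma}
[h\cdot\nabla\Gamma(y_1)]=\Big[h\cdot\Big(\sum_{j=2}^m\nabla R(y_1-y_j)+(p-m)\nabla R(y_1-y_{m+1})\Big)\Big]+r .
\end{equation}
The term $r$ comes from the dependence of $h$ on $\Gamma$. It equals $-\Delta R(0)$ for $h=\nabla\Phi(y_1)$, and $0$ for $h=F_{12}$.

Next, $\nabla_x\Phi(y)=(y-x)/s$, and the divergence in $x$ of $Y^p\langle h\rangle$ has integral zero. So
$$
\Big[\dv_xh+\frac hs\cdot\Big(\sum_{j=1}^m(y_j-x)+(p-m)(y_{m+1}-x)\Big)\Big]=0 .
$$
Writing $y_j-x=(y_1-x)-(y_1-y_j)$ turns this into
\begin{equation}\label{ibp-x}
-\Big[h\cdot\frac{y_1-x}s\Big]=-\frac1{ps}\Big[h\cdot\Big(\sum_{j=2}^m(y_1-y_j)+(p-m)(y_1-y_{m+1})\Big)\Big]+\frac{[\dv_xh]}p .
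\end{equation}
Here $\dv_xh=d/s$ for $h=\nabla\Phi(y_1)$, and $\dv_xh=0$ for $h=F_{12}$.

\medskip\noindent{\bf Step 2:} Since $\nabla\Phi(y)=\nabla\Gamma(y)-(y-x)/s$, adding \eqref{ibp-gamma} and \eqref{ibp-x} gives
\begin{align*}
\big[|\nabla\Phi(y_1)|^2\big]&=-\Delta Q(0)+(p-1)\big[F_{12}\cdot\nabla\Phi(y_1)\big],\\
\big[F_{12}\cdot\nabla\Phi(y_1)\big]&=\big[|F_{12}|^2+(p-2)F_{12}\cdot F_{13}\big].
\end{align*}
Gaussian integration by parts applied to $\Delta\Gamma(y_1)$ gives
$$
[\Delta\Phi(y_1)]=-\frac ds+\Delta R(0)+(p-1)[\Delta R(\eta)]=\Delta Q(0)+(p-1)[\Delta Q(\eta)].
$$
Insert these three identities into \eqref{ito}.
\end{proof}

\begin{lemma}\label{lemma-squares}
Let $\sigma>0$, $p>0$, and let $y_1,y_2,y_3$ be independent with a common law of finite variance. Then
$$
\big\langle|F_{12}|^2+(p-2)F_{12}\cdot F_{13}\big\rangle\geq-\Big\langle\frac{\eta\cdot\nabla Q(\eta)}\sigma+\frac{|\eta|^2}{2p\sigma^2}\Big\rangle .
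$$
\end{lemma}

\begin{proof}
Let $G_i$ be the average of $F_{ij}$ over $y_j$, where $j\ne i$. By antisymmetry $\langle G_1\rangle=0$. Also $\langle F_{12}\cdot F_{13}\rangle=\langle|G_1|^2\rangle$, and
$$
0\leq\langle|F_{12}-G_1+G_2|^2\rangle=\langle|F_{12}|^2\rangle-2\langle|G_1|^2\rangle .
$$
So the left side of the claim is at least $p\langle|G_1|^2\rangle$. With $\bar y=\langle y_1\rangle$ we have $2\langle G_1\cdot(y_1-\bar y)\rangle=\langle F_{12}\cdot\eta\rangle$ and $2\langle|y_1-\bar y|^2\rangle=\langle|\eta|^2\rangle$. The claim now follows from
\[
0\leq p\Big\langle\Big|G_1+\frac{y_1-\bar y}{p\sigma}\Big|^2\Big\rangle=p\langle|G_1|^2\rangle+\frac{\langle F_{12}\cdot\eta\rangle}\sigma+\frac{\langle|\eta|^2\rangle}{2p\sigma^2}.\qedhere
\]
\end{proof}

\subsection{The choice of the field.}

\begin{proof}[{\bf Proof of \eqref{lower}}]
Fix $\sigma>0$ and $s\in(0,2\sigma)$.

\medskip\noindent{\bf Step 1:} The operator $\mathcal L=\Delta-\sigma^{-1}z\cdot\nabla$ generates the Ornstein--Uhlenbeck semigroup
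$$
P_rf(z)=(f\star g_{\sigma_r})(\e^{-r/\sigma}z),\qquad\sigma_r=\sigma(1-\e^{-2r/\sigma}).
$$
Convolution with a Gaussian and dilation both preserve positive definiteness. Therefore, for $L>0$,
$$
R=\gamma^2\int_0^LP_rV\,\d r
$$
is an admissible covariance, and $\mathcal LR=\gamma^2(P_LV-V)$. The function $P_LV$ is even, its Hessian is bounded by $K\e^{-2L/\sigma}$, and $P_LV(0)=v(\sigma_L)\geq v(\sigma)$. Hence $P_LV(z)\geq v(\sigma)-K\e^{-2L/\sigma}|z|^2$, with $K$ independent of $L$. It follows that
\begin{align*}
\gamma^2V(z)+\mathcal LQ(z)-\frac{|z|^2}{2p\sigma^2}
&=\gamma^2P_LV(z)-\frac d{ps}+\frac{|z|^2}{p\sigma}\Big(\frac1s-\frac1{2\sigma}\Big)\\
&\geq\gamma^2v(\sigma)-\frac d{ps}
\end{align*}
for all $z$, once $L$ is large enough. Lemmas \ref{lemma-three} and \ref{lemma-squares} now give
\begin{equation}\label{n-growth}
\frac1{p-1}\log\frac{n(T)}{n(0)}\geq T\Big(\frac{p\gamma^2v(\sigma)}2-\frac d{2s}\Big).
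\end{equation}

\noindent{\bf Step 2:} By stationarity, $\bE\int\e^{p\Phi(y)}\d x=n(0)$ for every $y$. Apply Jensen's inequality to the probability measure $u_T/Z_T$, which is independent of $\Gamma$. It gives $n(T)\leq n(0)\bE[Z_T^p]$ for $p>1$, and the reverse inequality for $p<1$. In both cases the left side of \eqref{n-growth} is at most $(p-1)^{-1}\log\bE[Z_T^p]$. Let $s\uparrow2\sigma$ and take the supremum over $\sigma$.
\end{proof}

\section{Proof of Theorem \ref{thm-growth}: the upper bound.}\label{sec-upper}

In this section $p>1$ and $\Gamma=0$. We set
$$
\delta=p-1,\qquad\delta_1=\min(\delta,1),\qquad b=\frac{d\delta}4 .
$$
For a non-zero finite measure $u$ on $\R^d$ let $Y_s=g_s\star u$, and define
$$
N_s(u)=\int_{\R^d} Y_s^p\,\d x,\qquad U(u)=\int_0^\infty s^bN_s(u)\,\d s,\qquad D(u)=\int_0^\infty s^{b-1}N_s(u)\,\d s .
$$
As before, $\langle\cdot\rangle$ refers to independent points with law $\rho_{s,x}(\d y)=Y_s(x)^{-1}g_s(x-y)u(\d y)$. The closed ball with center $y$ and radius $r$ is $B(y,r)$.

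\subsection{A Hardy inequality for measures.}

\begin{lemma}\label{lemma-ball}
For every $s>0$,
$$
(2\pi s)^{-d\delta/2}\int u\big(B(y,\sqrt{ds})\big)^\delta u(\d y)\leq\e^{d\delta}N_s(u).
$$
\end{lemma}

\begin{proof}
We have $N_s(u)=\int u(\d y)\int g_s(x-y)Y_s(x)^\delta\d x$. Fix $y$ in the support of $u$ and let $B=B(y,\sqrt{ds})$. By Jensen's inequality,
$$
\log Y_s(x)\geq\log u(B)-\frac d2\log(2\pi s)-\frac1{u(B)}\int_B\frac{|x-y'|^2}{2s}\,u(\d y').
$$
For $y'\in B$, the mean of $|x-y'|^2$ under $g_s(x-y)\d x$ is at most $2ds$. A second use of Jensen's inequality gives $\int g_s(x-y)Y_s(x)^\delta\d x\geq\big(u(B)(2\pi s)^{-d/2}\e^{-d}\big)^\delta$.
\end{proof}

\begin{prop}\label{prop-hardy}
Assume $d\delta_1\geq8$, and put $\alpha=1+C_0/(d\delta_1)$ with $C_0=18\e^5$. If $D(u)<\infty$, then
\begin{equation}\label{hardy}
\int_0^\infty s^b\int_{\R^d} Y_s^p\,\big\langle|y_1-y_2|^{-2}\big\rangle\,\d x\,\d s\leq\frac\alpha d\,D(u).
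\end{equation}
Moreover, $\int_0^\infty s^b\,\partial_sN_s(u)\,\d s=-bD(u)$.
\end{prop}

\begin{proof}
Let $\Pi$ be the probability measure under which $(s,x)$ has density $s^{b-1}Y_s(x)^p/D(u)$ and, given $(s,x)$, the points $y_i$ are independent with law $\rho_{s,x}$. In this proof $\E$, $\var$ and $\cov$ refer to $\Pi$. Put
$$
z_i=\frac{y_i-x}{\sqrt s},\qquad a_i=|z_i|^2,\qquad q_{ij}=z_i\cdot z_j,\qquad\zeta=\frac{|z_1-z_2|^2}d .
$$
Then \eqref{hardy} says that $\E[1/\zeta]\leq\alpha$. We prove this in four steps.

\medskip\noindent{\bf Step 1:} We first derive two families of identities. The bound $Y_s\langle(1+|z_1|)^k\rangle\leq KY_{2s}$ implies $Y_s^p\langle(1+|z_1|)^k\rangle\leq KY_{2s}^p$. Hence all polynomials in the $z_i$ are $\Pi$-integrable. Note that
$$
\sqrt s\,\nabla_x\log g_s(x-y_i)=z_i,\qquad s\,\partial_s\log g_s(x-y_i)=\tfrac12(a_i-d).
$$
Let $h$ be a polynomial in $z_1,\dots,z_m$, and consider the smooth function
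$$
s^bY_s^p\langle h\rangle=s^bY_s^{p-m}\int h\prod_{i\leq m}g_s(x-y_i)u(\d y_i).
$$
This function and its images under $\sqrt s\,\nabla_x$ and $s\partial_s$ are integrable for $s^{-1}\d s\,\d x$. Therefore those images have integral zero. For a vector-valued polynomial $h$, the $x$-derivative gives
\begin{equation}\label{id-x}
\E\Big[h\cdot\Big(\sum_{i\leq m}z_i+(p-m)z_{m+1}\Big)\Big]=\E\Big[\sum_{i\leq m}\dv_{z_i}h\Big].
\end{equation}
For a scalar polynomial $h$, homogeneous of degree $k$, the $s$-derivative gives
\begin{equation}\label{id-s}
\E\Big[h\Big(\sum_{i\leq m}a_i+(p-m)a_{m+1}\Big)\Big]=(pd-2b+k)\,\E[h].
\end{equation}
For $h=1$, the vanishing of the integral of the $s$-derivative is the last assertion of the proposition.

\medskip\noindent{\bf Step 2:} We show that
\begin{equation}\label{concentration}
\E[\zeta]=1,\qquad\var(\zeta)\leq\frac{10}{d\delta_1}.
\end{equation}
Taking $h=1$ in \eqref{id-s} and $h=z_1$ in \eqref{id-x}, we get
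$$
\E[a_1]=d-\frac{d\delta}{2p},\qquad\E[a_1]+\delta\,\E[q_{12}]=d .
$$
So $\E[q_{12}]=d/(2p)$ and $\E[a_1+a_2-2q_{12}]=d$, which is the first claim.

Next take $h=a_1$ in \eqref{id-s}, and $h=a_1z_1$ and $h=q_{12}z_1$ in \eqref{id-x}. The two divergences are $(d+2)a_1$ and $(d+1)q_{12}+a_1$. After subtracting the products of the means we obtain
\begin{align*}
\var(a_1)+\delta\cov(a_1,a_2)&=2\E[a_1],\\
\var(a_1)+\delta\cov(a_1,q_{12})&=2\E[a_1],\\
\cov(a_1,q_{12})+\var(q_{12})+(\delta-1)\cov(q_{12},q_{13})&=\E[a_1]+\E[q_{12}].
\end{align*}
The variables $a_1,a_2$ are conditionally i.i.d.\ given $(s,x)$, and $q_{12},q_{13}$ are conditionally i.i.d.\ given $(s,x,y_1)$. Hence $\cov(a_1,a_2)\geq0$ and $0\leq\cov(q_{12},q_{13})\leq\var(q_{12})$. The first two identities then give $\var(a_1)\leq2d$ and $\cov(a_1,q_{12})=\cov(a_1,a_2)\geq0$. The third gives $\delta_1\var(q_{12})\leq3d/2$. Therefore
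$$
\var(a_1+a_2-2q_{12})=2\var(a_1)-6\cov(a_1,a_2)+4\var(q_{12})\leq\frac{10d}{\delta_1},
$$
which is the second claim.

\medskip\noindent{\bf Step 3:} We show that, with $\beta=d\delta_1/4\geq2$,
\begin{equation}\label{tail}
\Pi(\zeta\leq\theta)\leq(\e^4\theta)^\beta\qquad\mbox{for all }\theta>0 .
\end{equation}
Let $M(y)=\rho_{s,x}(B(y,\sqrt{d\theta s}))$, so that $\Pi(\zeta\leq\theta)=\E[M(y_1)]$. We have
$$
Y_s(x)M(y)\leq(2\pi s)^{-d/2}u\big(B(y,\sqrt{d\theta s})\big).
$$
Together with Lemma \ref{lemma-ball} at scale $\theta s$, this gives
\begin{align*}
D(u)\,\E[M(y_1)^\delta]&=\int_0^\infty s^{b-1}\iint g_s(x-y)\big(Y_s(x)M(y)\big)^\delta\,\d x\,u(\d y)\,\d s\\
&\leq\e^{d\delta}\theta^{2b}\int_0^\infty s^{b-1}N_{\theta s}(u)\,\d s=(\e^4\theta)^bD(u).
\end{align*}
If $\delta\leq1$ we use $M\leq M^\delta$. If $\delta>1$ we use $\E[M]\leq\E[M^\delta]^{1/\delta}$. In both cases \eqref{tail} follows.

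\medskip\noindent{\bf Step 4:} By \eqref{tail}, $\zeta>0$ almost surely and
$$
\E[\zeta^{-1};\zeta\leq\e^{-5}]\leq\sum_{j\geq5}\e^{j+1}\e^{-(j-4)\beta}=\frac{\e^5}{\e^{\beta-1}-1}\leq\frac{2\e^5}\beta=\frac{8\e^5}{d\delta_1}.
$$
Since $1/\zeta=1-(\zeta-1)+(\zeta-1)^2/\zeta$, we conclude from \eqref{concentration} that
\[
\E[1/\zeta]\leq1+\e^5\var(\zeta)+\E[\zeta^{-1};\zeta\leq\e^{-5}]\leq1+\frac{18\e^5}{d\delta_1}.\qedhere
\]
\end{proof}

\subsection{A pointwise bound on the covariance.}

\begin{lemma}\label{lemma-V}
There is a universal $C_1$ such that for all $d\geq64$, all $\lambda>0$ and all $z\ne0$,
$$
\frac\lambda2V(z)\leq\Big(1+\frac{C_1}d\Big)\Big(\Lambda(\lambda)+\frac{d^2}{4|z|^2}\Big).
$$
\end{lemma}

\begin{proof}
One coordinate of a uniform point on the sphere of radius $\sqrt d$ in $\R^d$ has density
$$
f_d(r)=c_d(1-r^2/d)_+^{(d-3)/2},\qquad c_d=(2\pi)^{-1/2}(1+O(1/d)).
$$
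Let $f$ be the standard normal density. For $|r|\leq d^{1/4}$, the function $\log(f_d/f)$ and its first four derivatives are $O((1+r^4)/d)$. For all $r$ and $j\leq4$,
$$
|f_d^{(j)}(r)|\leq C(1+r^4)(1-r^2/d)_+^{(d-11)/2}\leq C(1+r^4)\e^{-r^2/4}.
$$
Using the first estimate on $|r|\leq d^{1/4}$ and the second on its complement, we get $\|(f_d-f)^{(j)}\|_1\leq C/d$ for $j\leq4$. Hence the Fourier transform satisfies
$$
\big|\widehat f_d(\tau)-\e^{-\tau^2/2}\big|\leq\frac{C_1}d\,\frac1{(1+\tau^2)^2}=\frac{C_1}d\int_0^\infty r\e^{-r}\e^{-r\tau^2}\d r .
$$
Let $\sigma=|z|^2/d$. Since $\nu$ is rotation invariant, $V(z)=\int\widehat f_d(\sqrt\sigma|k|)\nu(\d k)$. By \eqref{def-v},
$$
V(z)\leq v(\sigma)+\frac{C_1}d\int_0^\infty r\e^{-r}v(2r\sigma)\,\d r .
$$
By \eqref{def-Lambda}, $\frac\lambda2v(\sigma')\leq\Lambda(\lambda)+d/(4\sigma')$ for every $\sigma'>0$. Insert this with $\sigma'=\sigma$ and $\sigma'=2r\sigma$, and note that $d/(4\sigma)=d^2/(4|z|^2)$.
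\end{proof}

\subsection{From dissipation to the total mass.}

\begin{proof}[{\bf Proof of \eqref{upper}}]
Since $\bE[Z_T]=1$, the left side of \eqref{upper} is non-decreasing in $p$. If $p<1+d^{-1/2}$, we may therefore replace $p$ by $1+d^{-1/2}$, at the price of increasing $C$. So assume $\delta\geq d^{-1/2}$. Then $d\delta_1\geq8$, $b\geq2$ and $\eps=C/(d\delta_1)$. For a large enough universal $C$,
$$
\vartheta:=\frac{\alpha(1+C_1/d)}{1+\eps}<1 .
$$
Put $\ell=\Lambda((1+\eps)p\gamma^2)$. Lemma \ref{lemma-V} with $\lambda=(1+\eps)p\gamma^2$ gives
\begin{equation}\label{V-hardy}
\frac{p\gamma^2}2V(z)\leq\ell+\frac\vartheta\alpha\,\frac{d^2}{4|z|^2}.
\end{equation}
We write
$$
\mathcal U(t)=\bE[U(u_t)],\qquad\mathcal D(t)=\bE[D(u_t)],\qquad m(t)=\bE[Z_t^p].
$$

\noindent{\bf Step 1:} We show that, with $c_*=(1-\vartheta)b>0$,
\begin{equation}\label{dissipation}
\mathcal U'(t)\leq\delta\ell\,\mathcal U(t)-c_*\mathcal D(t)\qquad\mbox{for almost every }t\geq1 .
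\end{equation}
For $\Gamma=0$ we have $Y_s\langle\Delta\Phi+|\nabla\Phi|^2\rangle=\Delta Y_s=2\partial_sY_s$. So \eqref{ito} reads
$$
\frac{\d}{\d t}\bE[N_s(u_t)]=\bE[\partial_sN_s(u_t)]+\delta\,\bE\int Y_s^p\Big\langle\frac{p\gamma^2}2V(\eta)\Big\rangle\d x .
$$
By \eqref{apriori}, for $1\leq t\leq T$ we have $\bE[N_s(u_t)]\leq K_T(1+s)^{-2b}$ and $\bE|\partial_sN_s(u_t)|\leq K_Ts^{-1}(1+s)^{-2b}$. Since $b>1$, both $\mathcal U(t)$ and $\mathcal D(t)$ are finite, and we may integrate the last display against $s^b\d s$. Proposition \ref{prop-hardy} and \eqref{V-hardy} give
$$
\mathcal U'\leq-b\,\mathcal D+\delta\ell\,\mathcal U+\delta\,\frac{\vartheta d^2}{4\alpha}\,\frac\alpha d\,\mathcal D,
$$
which is \eqref{dissipation}.

\medskip\noindent{\bf Step 2:} We show that, with $q=\max(\delta,1)$,
\begin{equation}\label{m-prime}
m'(t)\leq K\,m(t)^{1-1/q}\,\mathcal D(t)^{1/q}.
\end{equation}
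Let $V$ be supported in $B(0,r_0)$ and put $\bar u_t=u_t/Z_t$. It\^o's formula and \eqref{qv} with $f=1$ give
$$
m'(t)=\frac{p\delta\gamma^2}2\,\bE\Big[Z_t^p\iint V(y-y')\bar u_t(\d y)\bar u_t(\d y')\Big]\leq K\,\bE\Big[Z_t^p\int\bar u_t(B(y,r_0))\,\bar u_t(\d y)\Big].
$$
The last integral is at most $\big(\int\bar u_t(B(y,r_0))^\delta\bar u_t(\d y)\big)^{1/q}$. Averaging Lemma \ref{lemma-ball} over $s\in[r_0^2/d,2r_0^2/d]$ bounds this by $K(Z_t^{-p}D(u_t))^{1/q}$. H\"older's inequality now gives \eqref{m-prime}.

\medskip\noindent{\bf Step 3:} Suppose that $\delta\leq1$ or $\ell>0$. Then \eqref{m-prime} implies $m'\leq\delta\ell\,m+K\mathcal D$; when $\delta>1$ this uses Young's inequality. By \eqref{dissipation}, $\e^{-\delta\ell t}(m+Kc_*^{-1}\mathcal U)$ is non-increasing on $[1,\infty)$. Hence $m(T)\leq K\e^{\delta\ell T}$ for all $T$, which is \eqref{upper}.

\medskip\noindent{\bf Step 4:} It remains to treat $\delta>1$ and $\ell=0$. Since $d>4$, we can fix $a$ with $\delta-1<a<b-1$. Young's convolution inequality gives $N_s(u_t)\leq KZ_t^ps^{-2b}$. Splitting the integral that defines $U$ at any $S>0$, we get
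$$
\mathcal U(t)\leq S\,\mathcal D(t)+Km(t)S^{1-b}.
$$
With $S=c_*t/(2a)$, this and \eqref{dissipation} yield
$$
(t^a\mathcal U)'\leq-\frac{c_*}2t^a\mathcal D(t)+Kt^{a-b}m(t).
$$
The function $m\geq1$ is non-decreasing and $a-b<-1$. Therefore $\int_1^Tt^a\mathcal D(t)\d t\leq Km(T)$. By \eqref{m-prime} and H\"older's inequality, for $1\leq T_0\leq T$,
$$
m(T)-m(T_0)\leq Km(T)^{1-1/\delta}\int_{T_0}^T\mathcal D^{1/\delta}\d t\leq Km(T)\Big(\int_{T_0}^\infty t^{-a/(\delta-1)}\d t\Big)^{1-1/\delta}.
$$
The last integral converges because $a>\delta-1$, and $K$ depends on neither $T_0$ nor $T$. For large $T_0$ the right side is at most $m(T)/2$. Thus $\sup_Tm(T)\leq2m(T_0)<\infty$, which is \eqref{upper}.
\end{proof}

\section{Critical point and moments: Proofs of Theorems \ref{thm-critical} and \ref{thm-moments}.}\label{sec-end}

For the finitely many dimensions not covered by \eqref{upper}, the second moment method is enough.

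\begin{lemma}\label{lemma-low}
For each $d\geq3$ there is $c(d)>0$ such that $\gamma_{L^2}^2\geq c(d)\gamma_*^2$ for every mollifier. Moreover, $p^*(\gamma)\geq\gamma_{L^2}^2/\gamma^2$ for every $\gamma<\gamma_c$.
\end{lemma}

\begin{proof}
Let $A=\sup_\sigma\sigma v(\sigma)=d/(2\gamma_*^2)$. Below, $C(d)$ depends only on $d$. By \eqref{def-v} with $\sigma=r^2$,
$$
\int_{B(0,r)}V\,\d x\leq C(d)Ar^{d-2}.
$$
Define $\mathcal Gf=(-\Delta)^{-1}(Vf)$. The difference of two independent Brownian motions has generator $\Delta$. Expanding the exponential therefore gives
$$
\bE[Z_T^2]=\E_0^{\otimes2}\Big[\e^{\gamma^2\int_0^TV(\omega_t-\omega_t')\d t}\Big]\leq\sum_{j\geq0}\gamma^{2j}\,\mathcal G^j1(0).
$$
Take $f(x)=|x|^{-1/2}$. As $Vf$ is radial, Newton's theorem and a sum over dyadic shells give
$$
\mathcal Gf(x)\leq C(d)\int\frac{V(y)f(y)}{\max(|x|,|y|)^{d-2}}\,\d y\leq C(d)Af(x).
$$
On the support of $V$ we have $1\leq Kf$, and $\mathcal Gf(0)<\infty$. So the series converges when $\gamma^2C(d)A<1$, which proves the first claim.

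The second claim is trivial for $\gamma\geq\gamma_{L^2}$. For $\gamma<\gamma_{L^2}$ we argue as in \cite{Le}. Let $p\geq2$. The variable $\mu_{\gamma,T}(\Omega)$ is the image of $\mu_{\gamma\sqrt{p-1},T}(\Omega)$ under the Ornstein--Uhlenbeck operator of the noise with correlation $(p-1)^{-1/2}$. By Nelson's hypercontractivity theorem, this operator is a contraction from $L^2$ to $L^p$. Hence $p^*(\gamma)\geq1+\gamma_{L^2}^2/\gamma^2$.
\end{proof}

\begin{proof}[{\bf Proof of Theorems \ref{thm-critical} and \ref{thm-moments}}]
{\bf Step 1 (Upper bounds):} If $\gamma>\gamma_*$, choose $p<1$ with $p\gamma^2>\gamma_*^2$. By \eqref{lower}, $\bE[Z_T^p]\to0$, so $Z_T$ is not uniformly integrable. Hence $\gamma_c\leq\gamma_*$.

If $p>1$ and $p\gamma^2>\gamma_*^2$, then \eqref{lower} gives $\bE[Z_T^p]\to\infty$. Hence $p^*(\gamma)\leq\gamma_*^2/\gamma^2$ for $\gamma<\gamma_c$, and also $\gamma_{L^2}^2\leq\gamma_*^2/2$.

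\medskip\noindent{\bf Step 2 (Lower bounds for $d\geq64$):} By \eqref{upper}, $Z_T$ is bounded in $L^p$ whenever $p>1$ and $(1+C/\sqrt d)p\gamma^2\leq\gamma_*^2$. Boundedness in $L^p$ implies uniform integrability, and $p^*\geq1$ always holds. Therefore
$$
\gamma_c^2\geq\frac{\gamma_*^2}{1+C/\sqrt d},\qquad\gamma^2p^*(\gamma)\geq\frac{\gamma_*^2}{1+C/\sqrt d}\quad\mbox{for }\gamma<\gamma_c .
$$
The case $p=2$ of \eqref{upper} gives $\gamma_{L^2}^2\geq\gamma_*^2/(2+2C/d)$. Together with Step 1,
$$
\frac2{1+C/\sqrt d}\leq\frac{\gamma_c^2}{\gamma_{L^2}^2}\leq2+\frac{2C}d .
$$

\noindent{\bf Step 3 (Lower bounds for $3\leq d<64$):} By Lemma \ref{lemma-low}, $\gamma_c^2$ and $\gamma^2p^*(\gamma)$ are both at least $\gamma_{L^2}^2\geq c(d)\gamma_*^2$. With Step 1 this also gives $1\leq\gamma_c^2/\gamma_{L^2}^2\leq1/c(d)$. Both theorems follow for a small enough $c$ and a large enough $C$.
\end{proof}

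\begin{proof}[{\bf Proof of Corollary \ref{cor-free}}]
We have $d/(4\sigma_*)=\gamma_*^2v(\sigma_*)/2$, so $\Lambda(\lambda)\geq\frac12v(\sigma_*)(\lambda-\gamma_*^2)$. Take $p=\gamma_*/\gamma<1$. Jensen's inequality and \eqref{lower} give
\[
\bE[\log Z_T]\leq\frac1p\log\bE[Z_T^p]\leq-\frac{1-p}p\,\frac{Tv(\sigma_*)}2(\gamma\gamma_*-\gamma_*^2)=-\frac{Tv(\sigma_*)}2(\gamma-\gamma_*)^2.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{BLM} R. Bazaes, I. Lammers and C. Mukherjee. Subcritical Gaussian multiplicative chaos in the Wiener space: construction, moments and volume decay. arXiv preprint (2022), version of July 2025.

\bibitem{BK} G. Ben Arous and P. Kivimae. Wandering exponents and the free energy of the high-dimensional elastic polymer. arXiv:2605.05631.

\bibitem{BT} Q. Berger and F. L. Toninelli. On the critical point of the random walk pinning model in dimension $d=3$. {\it Electron. J. Probab.} {\bf 15} (2010).

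\bibitem{Bi} M. Birkner. A condition for weak disorder for directed polymers in random environment. {\it Electron. Commun. Probab.} {\bf 9} (2004).

\bibitem{BS} M. Birkner and R. Sun. Annealed vs quenched critical points for a random walk pinning model. {\it Ann. Inst. Henri Poincar\'e Probab. Stat.} {\bf 46} (2010).

\bibitem{CM} F. Calogero and C. Marchioro. Exact bound states of some $N$-body systems with two- and three-body forces. {\it J. Math. Phys.} {\bf 14} (1973).

\bibitem{Comets} F. Comets. {\it Directed polymers in random environments}. Lecture Notes in Math. 2175, Springer (2017).

\bibitem{ED} M. R. Evans and B. Derrida. Improved bounds for the transition temperature of directed polymers in a finite-dimensional random medium. {\it J. Stat. Phys.} {\bf 69} (1992).

\bibitem{GG} S. Ghirlanda and F. Guerra. General properties of overlap probability distributions in disordered spin systems. Towards Parisi ultrametricity. {\it J. Phys. A} {\bf 31} (1998).

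\bibitem{Gu} F. Guerra. Broken replica symmetry bounds in the mean field spin glass model. {\it Comm. Math. Phys.} {\bf 233} (2003).

\bibitem{JL1} S. Junk and H. Lacoin. Strong disorder and very strong disorder are equivalent for directed polymers. arXiv:2402.02562.

\bibitem{JL2} S. Junk and H. Lacoin. The tail distribution of the partition function for directed polymers in the weak disorder phase. arXiv:2405.04335.

\bibitem{JL3} S. Junk and H. Lacoin. The near-critical behavior for directed polymers in dimensions $d\geq3$. arXiv:2612.34815.

\bibitem{K85} J.-P. Kahane. Sur le chaos multiplicatif. {\it Ann. Sci. Math. Qu\'ebec} {\bf 9} (1985).

\bibitem{Le} K. L\^e. A remark on a result of Xia Chen. arXiv:1509.08120.

\bibitem{MP} M. M\'ezard and G. Parisi. Replica field theory for random manifolds. {\it J. Physique I} {\bf 1} (1991).

\bibitem{MSZ} C. Mukherjee, A. Shamov and O. Zeitouni. Weak and strong disorder for the stochastic heat equation and continuous directed polymers in $d\geq3$. {\it Electron. Commun. Probab.} {\bf 21} (2016).

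\bibitem{RV} R. Rhodes and V. Vargas. Gaussian multiplicative chaos and applications: a review. {\it Probab. Surv.} {\bf 11} (2014).

\bibitem{RF} J.-M. Richard and S. Fleck. Limits on the domain of coupling constants for binding $N$-body systems with no bound subsystems. {\it Phys. Rev. Lett.} {\bf 73} (1994).

\bibitem{RT} C. Rovira and S. Tindel. On the Brownian-directed polymer in a Gaussian random environment. {\it J. Funct. Anal.} {\bf 222} (2005).

\end{thebibliography}

\end{document}
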